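\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amscd,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem 0.1}

\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\AMN}{\overline{M}_{0,n}(\bbP^r,d)}
\newcommand{\AGN}{\overline{M}_{0,n}(\bbP^r \times \bbP^1,(d,1))}

\begin{document}

\title[$\AMN$ as a quotient of the graph space]{A short proof of the GIT construction of the moduli space of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Parker's theorem that $\overline{M}_{0,n}(\mathbb{P}^r,d)$ is a GIT quotient of the graph space by $\mathrm{Aut}(\mathbb{P}^1)$. One inequality describes the stable locus, and it forces the fibers of the forgetful morphism on that locus to be single orbits. The argument treats all $n$, $r$, $d$ and all admissible linearizations together, and uses no Picard numbers, boundary divisors or wall crossing.
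\end{abstract}

\maketitle

Let $C$ be a connected projective nodal curve of genus $0$, let $p=(p_1,\dots,p_n)$ be distinct smooth points of $C$, and let $u$ be a morphism from $C$ to a projective variety. The triple $(C,p,u)$ is a \emph{stable map} if each component on which $u$ is constant has at least three \emph{special points}, that is, nodes or markings. Stable maps of a fixed degree have a projective coarse moduli space \cite{FP}. We will compare the three varieties
\[
\Mbar=\AMN,\qquad Y=\AGN,\qquad X=(\bbP^1)^n\times\bbP^r_d,
\]
where $\bbP^r_d=\bbP(H^0(\bbP^1,\calO(d))^{r+1})$. The group $G=\mathrm{Aut}(\bbP^1)$ acts on the \emph{graph space} $Y$ and on the \emph{linear sigma model} $X$. The three are related by the Givental contraction $\phi:Y\to X$ and the forgetful morphism $f:Y\to\Mbar$. Our purpose is to give a short proof of the main theorem of Parker's paper \cite{Par}.

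\begin{main}
Let $E$ be an effective divisor on $Y$ with $-E$ $\phi$-ample, and let $\calL$ be a linearized line bundle on $X$ with $X^{ss}(\calL)=X^s(\calL)\neq\emptyset$. For every sufficiently small rational $\epsilon>0$, the $\bbQ$-line bundle $\calL'=\phi^*(\calL)(-\epsilon E)$ is ample, and
\[
Y^{ss}(\calL')=Y^s(\calL')=\phi^{-1}(X^{ss}(\calL)).
\]
The morphism $f$ induces an isomorphism
\[
Y^s(\calL')/G\cong\AMN,
\]
and there is a unique morphism $\bar\phi$ making the following diagram commute:
\[
\begin{CD}
Y^s(\calL') @>f>> \AMN\\
@V{\phi}VV @VV{\bar\phi}V\\
X^s(\calL) @>>> X^s(\calL)/G.
\end{CD}
\]
\end{main}

The case $r=d=0$ is due to Hu and Keel \cite{HK}, who show that the quotient and the moduli space have the same Picard number. Parker extends their method. He determines which boundary divisors $\phi$ contracts, checks that the Picard number of the quotient is unchanged across each wall, and counts divisors in a chamber chosen according to four numerical cases. He then compares the result with the known Picard number of $\Mbar$, separately for $r>1$, $r=1$ and $r=0$. Picard numbers are also the tool of Kiem and Moon \cite{KM2} for weighted pointed curves. Giansiracusa, Jensen and Moon \cite[Proposition 4.6]{GJM} identify $\Mbar_{0,n}$ with a quotient of $\Mbar_{0,n}(\bbP^d,d)$ by showing that a relative Picard number vanishes.

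We look instead at the fibers of $f$. The bundle $\calL$ spreads a total weight $W$ over the domain $C$ of a map. A point of $Y$ turns out to be stable exactly when every fiber of its projection $C\to\bbP^1$ weighs less than $W/2$. Two such fibers cannot carry all the weight. This remark, used twice, shows that $f$ contracts no component of $C$, and that only one component of $C$ can be the parametrized one. So $f$ separates stable orbits, and Zariski's Main Theorem finishes the proof.

Several of these ideas have appeared before. The uniqueness argument in Lemma \ref{orbit} is the classical one for the centroid of a tree, which Avritzer and Lange \cite[Lemma 3.2]{AL} apply to the central component of a stable marked curve. That GIT stability determines the degrees of the components of a curve is shown, in a related setting, in \cite[\S3]{GJM}. Kiem and Moon \cite{KM1} use bijectivity and normality to recognize $\Mbar_{0,0}(\bbP^r,3)$ as a quotient. Proposition \ref{pullback} is a case of results of Reichstein \cite{R} and Hu \cite{H}, and we include the standard numerical argument for it. No result of the papers mentioned in this paragraph, or of \cite{Par} or \cite{HK}, is assumed.

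Section 1 describes the spaces and maps and states the general facts that we quote. Section 2 finds the stable loci, and Section 3 identifies the quotient. The ground field is $\bbC$. If $r=0<d$, then $Y$ and $\Mbar$ are empty and there is nothing to prove, so we leave that case aside.

\section{Preliminaries}

\subsection{The Linear Sigma Model}
A point of $X$ is written $x=(x_1,\dots,x_n,[F])$, where $x_i\in\bbP^1$ and $F$ is a nonzero $(r+1)$-tuple of binary forms of degree $d$. The action is
\[
gx=(gx_1,\dots,gx_n,[F\circ g^{-1}]).
\]
For $q\in\bbP^1$, let $\mathrm{ord}_qF$ be the least order of vanishing at $q$ among the entries of $F$.

\subsection{The Graph Space}
A point of $Y$ is written $y=(C,p,u,v)$, where $u:C\to\bbP^r$ has degree $d$ and $v:C\to\bbP^1$ has degree $1$. The action is $gy=(C,p,u,g\circ v)$.

The map $v$ is an isomorphism on one component $H$ of $C$ and is constant on the others. As in \cite{Par}, we call $H$ the \emph{handle}, and the connected components of $\overline{C\setminus H}$ the \emph{teeth}. Since $C$ is a tree, each tooth meets $H$ in one point. Thus each fiber of $v$ is a tooth or a single point of $H$, and $v$ is determined by $H$ and $v|_H$.

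When nonempty, $Y$ and $\Mbar$ are normal projective varieties \cite[Theorems 1 and 2]{FP} and are irreducible \cite{KP}. The maps with smooth domain form an open subset of each.

\subsection{The Two Morphisms}
Given $y\in Y$, represent $u\circ(v|_H)^{-1}:\bbP^1\to\bbP^r$ by a tuple of forms $F_H$ with no common zero. Let $h$ be a form with divisor $\sum_T\deg(u|_T)\,v(T)$, where $T$ runs over the teeth. Givental's morphism \cite{G}, together with evaluation at the markings, is
\begin{equation}\label{phi}
\phi(y)=(v(p_1),\dots,v(p_n),[hF_H]).
\end{equation}
Replacing $v$ by $g\circ v$ replaces $F_H$ and $h$, up to scalars, by $F_H\circ g^{-1}$ and $h\circ g^{-1}$. Hence $\phi$ is equivariant.

The morphism $f$ sends $y$ to the stabilization of $(C,p,u)$ \cite{BM}, and so is $G$-invariant. It is defined when $d>0$ or $n\geq3$. We will see in \eqref{small} that the hypothesis of Theorem 0.1 ensures this.

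\subsection{The Numerical Criterion}
We use the definitions of \cite{MFK}, with ``stable'' meaning properly stable. In particular, a point is semistable if it lies in an affine open set of the form $\{s\neq0\}$, where $s$ is an invariant section of a positive power of the bundle.

For computations we lift the action to $SL_2$, which changes neither the orbits nor stability. On a normal projective $SL_2$-variety $Z$, some power of any line bundle has a linearization, and linearizations are unique \cite[Proposition 1.4 and Corollary 1.6]{MFK}. So stability makes sense for $\bbQ$-line bundles.

Fix $\lambda(t)=\mathrm{diag}(t,t^{-1})$. For a linearized line bundle $\calN$ on $Z$ and $z\in Z$, let $\mu^{\calN}(z)$ be Mumford's index for $\lambda$. Up to a fixed sign, this integer is the exponent with which $\lambda$ acts on the fiber of $\calN$ at the fixed point $\lim_{t\to0}\lambda(t)z$. It commutes with equivariant pullback and is additive in $\calN$, so it extends to $\bbQ$-line bundles. On the space of lines in a representation, $\mu^{\calO(1)}([\xi])$ is minus the least exponent of $t$ in $\lambda(t)\xi$ \cite[\S2.1]{MFK}.

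Every nontrivial one-parameter subgroup of $SL_2$ is conjugate to a positive power of $\lambda$. The basic theorems of GIT therefore take the following form.

\begin{theorem}[{\cite[\S1.4 and Theorem 2.1]{MFK}}]\label{git}
Let $\calN$ be ample. A point $z$ is semistable if and only if $\mu^{\calN}(gz)\geq0$ for all $g\in G$, and stable if and only if $\mu^{\calN}(gz)>0$ for all $g\in G$. If $Z^{ss}(\calN)=Z^s(\calN)$, there is a projective geometric quotient $Z^s(\calN)/G$. Its points are the stable orbits, and every invariant morphism from $Z^s(\calN)$ factors uniquely through it.
\end{theorem}

\section{Calculation of the Stable Loci}

From now on, $\calL$ and $E$ are as in Theorem 0.1. Write $\calL=\calO(k_1,\dots,k_n,k)$, taking $k=1$ if $\bbP^r_d$ is a point.

These integers are all positive, so $\calL$ is ample. Indeed, some positive power of $\calL$ has a section $s$ with $\{s\ne0\}$ nonempty and affine. Through a point of this set, take a line along any positive-dimensional factor of $X$. On that line $s$ is not identically zero, but it must vanish somewhere. Hence $\calL$ has positive degree on the line.

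Set $W=k_1+\dots+k_n+kd$. For $x\in X$ and $q\in\bbP^1$, set
\[
w_x(q)=\sum_{i:\,x_i=q}k_i+k\,\mathrm{ord}_qF.
\]
The following criterion is Parker's \cite[\S2]{Par}. Additivity of $\mu$ lets us prove it one factor at a time.

\begin{lemma}\label{X}
A point $x\in X$ is stable if and only if $w_x(q)<W/2$ for all $q\in\bbP^1$.
\end{lemma}

\begin{proof}
Use coordinates $[a:b]$ on $\bbP^1$, and let $\infty=[1:0]$. On $\bbP^1$, the index $\mu^{\calO(1)}$ is $-1$ at $\infty$ and $1$ elsewhere. On forms, $\lambda(t)$ multiplies $a^{d-j}b^j$ by $t^{2j-d}$, so $\mu^{\calO(1)}([F])=d-2\,\mathrm{ord}_\infty F$. Summing over the factors gives $\mu^{\calL}(x)=W-2w_x(\infty)$. Hence $\mu^{\calL}(gx)=W-2w_x(g^{-1}\infty)$, and Theorem \ref{git} applies.
\end{proof}

Since $X$ has a stable point, the lemma gives
\begin{equation}\label{small}
W>0\quad\text{and}\quad k_i<W/2\ \text{ for all } i.
\end{equation}
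In particular, $n\geq3$ if $d=0$.

\begin{proposition}\label{pullback}
For all sufficiently small rational $\epsilon>0$, the bundle $\calL'$ is ample and $Y^{ss}(\calL')=Y^s(\calL')=\phi^{-1}(X^s(\calL))$.
\end{proposition}

\begin{proof}
A $\phi$-ample class plus any large enough multiple of the pullback of an ample class is ample \cite[Proposition 1.45]{KoM}. So $\calL'$ is ample for small $\epsilon$.

The exponent with which $\lambda$ acts on the fibers of a linearized bundle is constant on each of the finitely many connected components of the fixed locus of $\lambda$ in $Y$. Hence $\mu^{\calO(-E)}$ takes finitely many values, and for small $\epsilon$ we have $|\epsilon\mu^{\calO(-E)}|<1$ on all of $Y$. Now
\[
\mu^{\calL'}(gy)=\mu^{\calL}(g\phi(y))+\epsilon\mu^{\calO(-E)}(gy),
\]
and the first term on the right is an integer. If $\phi(y)$ is stable, that term is at least $1$ for every $g$, so $y$ is stable. Otherwise $\phi(y)$ is not semistable, by hypothesis. Then that term is at most $-1$ for some $g$, so $y$ is not semistable.
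\end{proof}

Fix such an $\epsilon$ and put $U=Y^s(\calL')$. Given $(C,p,u)$, define the \emph{weight} of a point or subcurve $A\subset C$ by
\[
w(A)=\sum_{i:\,p_i\in A}k_i+k\deg(u|_A),
\]
where $u$ has degree $0$ on a point. Then $w(C)=W$, and \eqref{phi} says that $w_{\phi(y)}(q)=w(v^{-1}(q))$. Lemma \ref{X} and Proposition \ref{pullback} therefore show that, for $y=(C,p,u,v)\in Y$,
\begin{equation}\label{key}
y\in U\iff\text{every fiber of $v$ has weight less than } W/2.
\end{equation}

\section{Identification of the Quotient}

We now apply \eqref{key} twice.

\begin{lemma}\label{nocontract}
If $y=(C,p,u,v)\in U$, then $(C,p,u)$ is a stable map. Thus $f(y)=(C,p,u)$.
\end{lemma}

\begin{proof}
Consider a component on which $u$ is constant. If it is not the handle, then $(u,v)$ is constant on it, so it has at least three special points. If it is the handle, then the weights of the fibers of $v$ add up to $W$. By \eqref{key}, at least three fibers have positive weight. Each of them is a tooth or a marked point, so each meets the handle in a special point.
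\end{proof}

\begin{lemma}\label{orbit}
Two points of $U$ with the same image under $f$ lie in the same orbit.
\end{lemma}

\begin{proof}
By Lemma \ref{nocontract}, we may write the two points as $(C,p,u,v)$ and $(C,p,u,v')$, with the same $(C,p,u)$. Let $H$ and $H'$ be their handles, and suppose that $H\neq H'$. Let $T$ be the fiber of $v$ containing $H'$, and let $T'$ be the fiber of $v'$ containing $H$.

The curve $\overline{C\setminus T}$ consists of $H$ and the other teeth of $v$. It is connected and does not contain $H'$, so $v'$ is constant on it. It therefore lies in $T'$. Thus $C=T\cup T'$, and \eqref{key} gives the contradiction
\[
W\leq w(T)+w(T')<W.
\]

So $H=H'$. Put $g=v'|_H\circ(v|_H)^{-1}\in G$. The maps $v'$ and $g\circ v$ have the same handle and agree on it, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem 0.1]
Proposition \ref{pullback} gives the ampleness of $\calL'$ and the equality of the three loci. By Theorem \ref{git}, the quotient $U/G$ is projective, and $f$ induces a morphism
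\[
\bar f:U/G\to\Mbar.
\]
This morphism is injective by Lemma \ref{orbit}.

Let $(C,p,u)\in\Mbar$ have smooth domain, and choose any isomorphism $v:C\to\bbP^1$. Each fiber of $v$ has weight $0$ or $k_i$ for some $i$, so $(C,p,u,v)\in U$ by \eqref{small} and \eqref{key}. Thus the image of $\bar f$ contains a nonempty open subset of the irreducible variety $\Mbar$. The image is also closed, so $\bar f$ is surjective.

Since $Y$ is reduced and irreducible, so is $U/G$. A bijective morphism of irreducible complex projective varieties is finite and birational. As $\Mbar$ is normal, $\bar f$ is an isomorphism by Zariski's Main Theorem.

Finally, the composite $U\xrightarrow{\phi}X^s(\calL)\to X^s(\calL)/G$ is invariant, so it factors uniquely through $U/G\cong\Mbar$. This gives $\bar\phi$ and the diagram.
\end{proof}

The proof also shows how to evaluate $\bar\phi$. Call a component $H$ of a stable map $(C,p,u)$ \emph{central} if every connected component of $\overline{C\setminus H}$ has weight less than $W/2$. The following description extends the one given for curves in \cite{AL}.

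\begin{corollary}
Every $(C,p,u)\in\AMN$ has exactly one central component $H$. Its image under $\bar\phi$ is the orbit of the point \eqref{phi}, for any degree one map $v:C\to\bbP^1$ with handle $H$.
\end{corollary}

\begin{proof}
Every component is the handle of some $v$. By \eqref{small} and \eqref{key}, it is central exactly when $(C,p,u,v)\in U$. Existence follows from Lemma \ref{nocontract} and the surjectivity of $f|_U$, and uniqueness was shown in the proof of Lemma \ref{orbit}. The last assertion is the commutativity of the diagram.
\end{proof}

\end{document}
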